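\documentclass{ws-procs975x65}

\begin{document}

\title{BLACK HOLE ENTROPY IN LOOP QUANTUM GRAVITY\\ TO ALL ORDERS IN THE INVERSE AREA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exact counting entropy of a horizon in loop quantum
gravity equals a smooth function of the area up to an error smaller
than any inverse power, and that restricting the count to a single
area eigenvalue produces a correction quadratic in the logarithm of
the area.
\end{abstract}

\bodymatter

\vskip1cm

This paper concerns the subdominant corrections to black hole entropy,
one of the topics in the session report of Jorge Pullin and Parampreet
Singh (Ref.~\refcite{report}). We keep the full area spectrum, the
$U(1)$ or $SU(2)$ constraint and a sharp cutoff on the area $A$. We
show that the entropy has an expansion to all orders in $1/A$, and
that the staircase seen for small black holes fades faster than any
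power of $A$. Area windows as narrow as any inverse power of $A$ still
contain the expected number of states. We also find the largest
degeneracy of a single eigenvalue, which limits how far these
statements can be improved. The main tool is a new Diophantine
inequality for the area spectrum. Earlier work comes first, followed
by the results and their proofs:

Krzysztof Meissner studied in Ref.~\refcite{meissner} the counting of
Marcin Domagala and Jerzy Lewandowski (Ref.~\refcite{dl}). From the
leading singularity of a Laplace transform he obtained the area law
and the correction $-\frac12\ln A$, and he anticipated further terms
of order $1/A$. The coefficient $-\frac32$ of the $SU(2)$ theory goes
back to Romesh Kaul and Parthasarathi Majumdar (Ref.~\refcite{km}).
Inverse area terms were recently discussed by Rohit Das, Majumdar and
Debadrita Mukherjee in Ref.~\refcite{dmm}, for a model in which every
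puncture has spin $1/2$.

Alejandro Corichi, Jacobo D\'{\i}az-Polo and Enrique Fern\'andez-Borja
found the staircase numerically (Ref.~\refcite{corichi}). Ivan
Agull\'o and collaborators described the exact degeneracies through
Pell equations in Ref.~\refcite{agullo}, including their asymptotics
for eigenvalues built from a fixed set of square roots.

Fernando Barbero and Eduardo Villase\~nor proved in
Ref.~\refcite{bv1} that the real parts of the poles of the Laplace
transform accumulate at the leading one, so the other poles cannot
simply be discarded. They later argued from the broadening of the
steps that the staircase disappears (Ref.~\refcite{bv2}), and showed
that the logarithmic corrections depend on the ensemble
(Ref.~\refcite{bv3}).

Xiangyu Cao and Aurelien Barrau obtained in Ref.~\refcite{cb} the
closest rigorous result that we know of. Without the constraint, and
after smearing with a fixed smooth test function, they proved pure
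exponential growth up to a factor $1+o(1)$. They left open the size of
the error, less regular test functions and the inclusion of the
constraint. All three are treated here.

Hasse Carlsson and Jean-Baptiste Boyer related remainders in the
renewal theorem to Diophantine conditions and zero-free regions
(Refs.~\refcite{carlsson} and \refcite{boyer}), and we follow that
general strategy. Simultaneous approximation to a fixed set of square
roots can be controlled by Pad\'e approximants, as in the work of
Michael Bennett (Ref.~\refcite{bennett}), or ineffectively by the
subspace theorem, as in that of Samuel Korsky
(Ref.~\refcite{korsky}). Our error term requires a bound that is
uniform in a number of roots growing like $\ln A$.

To state the results we set $4\pi\gamma\ell_P^2=1$, with $\gamma$ the
Immirzi parameter. A puncture of spin $k/2$, $k\ge1$, has area
$a_k=\sqrt{k(k+2)}$ and a label $w\in W_k$. In the
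Domagala--Lewandowski counting $W_k=\{\pm k\}$, and in that of Ghosh
and Mitra (Ref.~\refcite{gm}) $W_k=\{-k,-k+2,\dots,k\}$. Both count
finite ordered sequences of pairs $(k,w)$ with $\sum w=0$, including
the empty one. The $SU(2)$ counting of Engle, Noui and Perez
(Ref.~\refcite{enp}), in the form given in Ref.~\refcite{bv3}, weights
each sequence of spins with the dimension of its space of invariant
tensors. For it we use the second choice of $W_k$. With
$\chi_k(\omega)=\sum_{w\in W_k}e^{iw\omega}$, which is real and even,
the multiplicity of $(k_1,\dots,k_N)$ is always
$\int_{-\pi}^{\pi}\prod_j\chi_{k_j}\,d\mu$. The measure, and an
exponent $\nu$ that goes with it, are
\[
U(1):\ \ d\mu=\frac{d\omega}{2\pi},\ \ \nu=\frac12;\qquad
SU(2):\ \ d\mu=\frac{\sin^2\omega\,d\omega}{\pi},\ \ \nu=\frac32 .
\]
If the constraint is dropped, $\mu$ is the unit mass at $\omega=0$ and
$\nu=0$.

Let $D(a)$ be the number of states of area exactly $a$, let
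$\Omega(A)=\sum_{a\le A}D(a)$, and let $S(A)=\ln\Omega(A)$. Summing a
geometric series gives the known formula
\begin{equation}\label{Z}
\sum_aD(a)e^{-sa}=\int\frac{d\mu(\omega)}{1-F(s,\omega)},\qquad
F(s,\omega)=\sum_{k\ge1}\chi_k(\omega)e^{-sa_k},
\end{equation}
for ${\rm Re}\,s>\beta$, where $\beta>0$ solves $F(\beta,0)=1$. The
Bekenstein--Hawking law corresponds to $\gamma=\beta/\pi$. The numbers
$p_k=|W_k|e^{-\beta a_k}$ add up to one, and we write
$\langle f\rangle=\sum_k\sum_{w\in W_k}e^{-\beta a_k}f(a_k,w)$.
Throughout, $A$ is large, $L=\ln A$, and $c$ and $C$ are positive
constants that depend only on the counting and may change from line to
line.

The first result is the estimate for the count itself. We will see
that for $|\omega|\le\omega_0$, with $\omega_0$ small and fixed, the
equation $F(s,\omega)=1$ has a single root $\sigma(\omega)$ near
$\beta$. Define the smooth function
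\begin{equation}\label{bar}
\bar\Omega(A)=\int_{|\omega|\le\omega_0}
\frac{e^{A\sigma(\omega)}\,d\mu(\omega)}
{-\sigma(\omega)\,\partial_sF(\sigma(\omega),\omega)} .
\end{equation}
\emph{For each of the countings above there is a constant $c_0>0$ such
that}
\begin{equation}\label{main}
\Omega(A)=\bar\Omega(A)\left[1+O(\varepsilon(A))\right],\qquad
\varepsilon(A)=\exp\left(-c_0\frac{(\ln A)^{3/2}}{\sqrt{\ln\ln A}}\right).
\end{equation}
\emph{Consequently there are constants $S_j$ such that, for every $J$,}
\begin{equation}\label{series}
S(A)=\beta A-\nu\ln A+\sum_{j=0}^{J}\frac{S_j}{A^j}+O(A^{-J-1}).
\end{equation}
Without the constraint $S_0=-\ln(\beta\langle a\rangle)$ and all the
other $S_j$ vanish. With it,
\begin{equation}\label{coef}
S_0=-\ln\left(2\sqrt\pi\,\beta\langle a\rangle b_1^{\nu}\right),\qquad
S_1=\frac{\nu r}{b_1}+\frac{\nu(\nu+1)b_2}{b_1^2},
\end{equation}
where
\[
b_1=\frac{\langle w^2\rangle}{2\langle a\rangle},\qquad
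b_2=\frac{12b_1^2\langle a^2\rangle-12b_1\langle aw^2\rangle
+\langle w^4\rangle}{24\langle a\rangle},
\]
\[
r=\frac{b_1}{\beta}
-\frac{2b_1\langle a^2\rangle-\langle aw^2\rangle}{2\langle a\rangle}
-\frac{2\nu-1}{6}.
\]

The second result concerns the width of the microcanonical window.
\emph{Uniformly for $\sqrt{\varepsilon(A)}\le\delta\le1$,}
\begin{equation}\label{window}
\Omega(A)-\Omega(A-\delta)=
(1-e^{-\beta\delta})\,\Omega(A)\left[1+O(1/A)\right].
\end{equation}
Thus no bands remain at resolution $A^{-J}$, for any fixed $J$.

The third result concerns windows of zero width. \emph{For each of the
countings,}
\begin{equation}\label{deg}
\ln\max_{A-1<a\le A}D(a)=\beta A-\frac{(\ln A)^2}{4\beta}
+\frac{(\ln A)^{3/2}}{3\sqrt{2\beta}}+O\left((\ln A)^{4/3}\right).
\end{equation}
The leading correction is larger than the usual logarithmic one and is
unaffected by the constraint. The next one comes from the Pell
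equations. Since $\Omega$ jumps by $D(a)$ at $a$, no continuous
function approximates it with relative error $O(e^{-L^2/4\beta})$.
For the same reason (\ref{window}) fails at
$\delta=e^{-L^2/4\beta}$ when $A$ is one of the maximizing eigenvalues.

The proofs begin with the Diophantine inequality. Write $\|x\|$ for
the distance from $x$ to the nearest integer, and for a large integer
$n$ put
\[
q=\lfloor n/\ln n\rfloor,\qquad R=\lfloor n\sqrt q/10\rfloor,\qquad
\rho=R/n .
\]
\emph{For all sufficiently large $n$ and all real $x$ with
$1\le|x|\le e^R/2$,}
\begin{equation}\label{dioph}
\max_{1\le k<6n}\|xa_k\|\ge e^{-43n}.
\end{equation}
To prove it we build integer combinations of the $a_k$, with
coefficients of size $e^{O(n)}$, whose values decrease to $e^{-R}$ or
less in steps of ratio at least $e^{-O(n)}$. Two classical ideas are
involved: the pigeonhole construction of auxiliary functions of Thue
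and Siegel, and the use of positive integrals to control small linear
forms, as in Ref.~\refcite{beukers}. We use repeatedly that
$n^q\le e^n$, $q=o(n)$, $2\rho\le n$ and $\rho\to\infty$.

The auxiliary function has the form
\begin{equation}\label{E}
E(y)=\sum_{l=0}^{n-1}P_l(y)e^{-ly},
\end{equation}
where the $P_l$ are polynomials of degree less than $q$ with integer
coefficients of modulus at most $2^n$. On the complex disc
$|y|\le2\rho$ any such function obeys
$|E|\le nq\,2^n(2\rho)^qe^{2R}\le e^{3R}$. By Cauchy's estimate the
real coefficients of $E(\rho z)=\sum_je_jz^j$ satisfy
$|e_j|\le e^{3R}2^{-j}$. Divide $[-e^{3R},e^{3R}]$ into at most
$e^{7R}$ intervals of length at most $e^{-3R}$. The vector
$(e_0,\dots,e_{8R-1})$ then lies in one of at most
$e^{56R^2}\le e^{0.56n^2q}$ boxes. There are more than $2^{n^2q}$ ways
to choose all the coefficients of the $P_l$ in $\{0,\dots,2^n\}$, and
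$\ln2>0.56$, so two choices share a box. Their difference is of the
form (\ref{E}), has some $P_l\ne0$, and is bounded on $[0,\rho]$ by
\[
8Re^{-3R}+2e^{3R}2^{-8R}\le e^{-2R}.
\]
Multiply it by $e^{l_0y}$, where $l_0$ is the least index with
$P_{l_0}\neq0$. This factor is at most $e^R$ on $[0,\rho]$. We obtain
a function of the form (\ref{E}), fixed from now on, with
\begin{equation}\label{small}
P_0\ne0,\qquad |E(y)|\le e^{-R}\quad\hbox{for }0\le y\le\rho .
\end{equation}

This function cannot be small everywhere. On $[0,7n]$ both
$\sum_l|P_l|$ and $|E'|$ are at most
$nq(n+q)2^n(7n)^q\le e^{2n}$. Since $P_0$ has fewer than $q$ roots,
there is an integer $y_0\in[5n,6n]$ with $|P_0(y_0)|\ge1$. Then
$|E(y_0)|\ge1-e^{-3n}\ge3/4$, and so
\begin{equation}\label{large}
|E(y)|\ge\frac12\quad\hbox{for }y_0\le y\le y_0+\frac14e^{-2n}.
\end{equation}

The area spectrum enters through the functions
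\[
g(z)=(z^2-1)^{2q+1/2},\qquad
V(y)=\frac1\pi\int_{-1}^1(1-u^2)^{2q+1/2}e^{uy}\,du .
\]
For $y\ge0$ we have $V(y)\le e^y$ and, by symmetry in $u$,
$V(y)\ge V(0)\ge\pi^{-1}(3/4)^{2q+1/2}\ge e^{-n}$. For $z>1$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-zy}V(y)\,dy
=\frac1\pi\int_{-1}^1\frac{(1-u^2)^{2q+1/2}}{z-u}\,du=Q(z)-g(z),
\end{equation}
with $Q$ a polynomial of degree at most $4q+1$. The last equality
holds because $(1-u^2)^{2q}-(1-z^2)^{2q}$ is divisible by $z-u$, and
$\pi^{-1}\int_{-1}^1\sqrt{1-u^2}\,(z-u)^{-1}du=z-\sqrt{z^2-1}$. For
integers $M$ with $2\le M\le3n$ define the positive numbers
\begin{equation}\label{Lambda}
\Lambda(M)=\int_0^\infty e^{-My}(1-e^{-y})^{4q+2}E(y)^2V(y)\,dy .
\end{equation}

Each $\Lambda(M)$ is an integer combination of the $a_k$. Indeed,
$E^2$ is an integer combination of monomials $y^je^{-ly}$ with
$j\le2q-2$ and $l\le2n-2$. By (\ref{laplace}), such a monomial
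contributes
\[
(-1)^{j+1}\sum_{h=0}^{4q+2}(-1)^h\binom{4q+2}{h}\,g^{(j)}(M+l+h),
\]
since a finite difference of order $4q+2$ annihilates $Q^{(j)}$. The
arguments $m=M+l+h$ are integers in $[2,6n]$. By induction on $j$,
$g^{(j)}(z)$ is $(z^2-1)^{2q-j+1/2}$ times a polynomial with integer
coefficients. Hence $g^{(j)}(m)$ is an integer multiple of
$\sqrt{m^2-1}=a_{m-1}$. Cauchy's estimate on the circle $|z-m|=1/2$
gives $|g^{(j)}(m)|\le j!\,2^j(7n)^{4q+1}\le e^{6n+o(n)}$. The moduli
of the coefficients of $E^2$ add up to at most $(nq2^n)^2$, and the
binomial coefficients add up to $e^{o(n)}$. As $6+2\ln2<8$, there are
integers $v_k$, depending on $M$, with
\begin{equation}\label{form}
\Lambda(M)=\sum_{1\le k<6n}v_ka_k,\qquad \sum_k|v_k|\le e^{8n}.
\end{equation}

It remains to estimate these numbers. From (\ref{form}),
$\Lambda(2)\le e^{9n}$. On the interval in (\ref{large}) we have
$y\le7n$ and $(1-e^{-y})^{4q+2}\ge1/2$, so
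$\Lambda(2)\ge\Lambda(3)\ge e^{-24n}/32\ge e^{-25n}$. The
Cauchy--Schwarz inequality applied to (\ref{Lambda}) gives
$\Lambda(M+1)^2\le\Lambda(M)\Lambda(M+2)$, and therefore
\begin{equation}\label{ratio}
\frac{\Lambda(M+1)}{\Lambda(M)}\ge\frac{\Lambda(3)}{\Lambda(2)}
\ge e^{-34n}.
\end{equation}
For $M=3n$ we use (\ref{small}) on $[0,\rho]$. For $y\ge\rho$ we have
$|E(y)|\le nq2^ny^q\le e^{n+qy}$, so there the integrand is at most
$e^{2n-2ny}$. It follows that
\[
\Lambda(3n)\le e^{-2R}+e^{2n-2R}\le e^{-R}.
\]
Given $1\le|x|\le e^R/2$, there is thus a least $M\in[2,3n]$ with
$|x|\Lambda(M)\le1/2$. It satisfies $|x|\Lambda(M)\ge e^{-34n}/2$, by
(\ref{ratio}) if $M>2$ and by $\Lambda(2)\ge e^{-25n}$ if $M=2$. Using
(\ref{form}),
\[
\frac12e^{-34n}\le|x|\Lambda(M)=\|x\Lambda(M)\|
\le e^{8n}\max_{k<6n}\|xa_k\| .
\]
This proves (\ref{dioph}).

We next locate the poles of the integrand in (\ref{Z}), uniformly in
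$\omega$. There are none for ${\rm Re}\,s>\beta$, where $|F|<1$. On
the line ${\rm Re}\,s=\beta$, keeping only the labels $w=\pm k$ in a
sum of nonnegative terms gives
\begin{eqnarray}
{\rm Re}\,[1-F(\beta+it,\omega)]
&=&\sum_ke^{-\beta a_k}\sum_{w\in W_k}[1-\cos(ta_k-w\omega)]\nonumber\\
&\ge&2\sum_ke^{-\beta a_k}[1-\cos(ta_k)\cos(k\omega)]\nonumber\\
&\ge&\sum_ke^{-\beta a_k}\sin^2(ta_k).\label{pos}
\end{eqnarray}
Now use $|\sin\pi x|\ge2\|x\|$, and (\ref{dioph}) with $x=t/\pi$. With
$\kappa=6\beta+86$ we get, for all $\omega$,
\begin{equation}\label{gap}
|1-F(\beta+it,\omega)|\ge e^{-\kappa n}\quad\hbox{for }\pi\le|t|\le e^R .
\end{equation}
The derivative $\partial_sF$ is uniformly bounded for
${\rm Re}\,s\ge\beta/2$. Taking the least $n$ with $e^R\ge|t|$, we see
that for large $|t|=|{\rm Im}\,s|$ there are no poles in the region
\[
{\rm Re}\,s\ge\beta-\exp\left[-C(\ln|t|)^{2/3}(\ln\ln|t|)^{1/3}\right].
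\]
This limits the speed of the accumulation found in Ref.~\refcite{bv1}.

For $|t|\le\pi$ compactness suffices. Since $a_2/a_1=\sqrt{8/3}$ is
irrational, (\ref{pos}) shows that $F(\beta+it,\omega)=1$ forces
$t=0$. The term $k=1$ in its second line then forces $\omega=0$. This
zero of $1-F$ is simple, as $-\partial_sF(\beta,0)=\langle a\rangle$.
Choose $0<\eta<\beta/2$ so that $1-F(\cdot,0)$ has no other zero in
the rectangle $|{\rm Re}\,s-\beta|\le\eta$, $|{\rm Im}\,s|\le\pi$. By
Rouch\'e's theorem there is $\omega_0>0$ such that, for
$|\omega|\le\omega_0$, the rectangle contains exactly one zero
$\sigma(\omega)$, which is simple, and $|1-F|\ge c$ on its boundary.
Uniqueness and the implicit function theorem make $\sigma$ real, even
and analytic, and $\sigma(\omega)<\beta$ for $\omega\ne0$. For
$\omega_0\le|\omega|\le\pi$ we have $|1-F|\ge c$ on the whole of a
fixed narrower rectangle of the same kind.

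Laplace's method now applies to (\ref{bar}). Expanding the equation
$\langle e^{-(\sigma-\beta)a}\cos w\omega\rangle=1$ gives
$\sigma=\beta-b_1\omega^2+b_2\omega^4+O(\omega^6)$, with $b_1>0$, and
\[
-\partial_sF(\sigma,\omega)=\langle a\rangle
+\left(b_1\langle a^2\rangle-\frac12\langle aw^2\rangle\right)\omega^2
+O(\omega^4).
\]
For $\nu=1/2$ or $3/2$, the factor multiplying $e^{A\sigma}d\omega$ in
(\ref{bar}) is therefore an even analytic function proportional to
$\omega^{2\nu-1}[1+r\omega^2+O(\omega^4)]$. For the weight
$\omega^{2\nu-1}e^{-b_1A\omega^2}$ the means of $\omega^2$ and
$\omega^4$ are $\nu/(b_1A)$ and $\nu(\nu+1)/(b_1A)^2$. Hence
\begin{equation}\label{barexp}
\bar\Omega(A)\sim\frac{e^{\beta A}}
{2\sqrt\pi\,\beta\langle a\rangle(b_1A)^{\nu}}
\left(1+\frac{S_1}{A}+\cdots\right),
\end{equation}
a complete asymptotic series in $1/A$, with $S_1$ as in (\ref{coef}).
For $\nu=0$ one has exactly
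$\bar\Omega=e^{\beta A}/(\beta\langle a\rangle)$. Differentiating
(\ref{bar}) inserts a factor $\sigma=\beta+O(\omega^2)$, so in all
cases
\begin{equation}\label{deriv}
\bar\Omega'(A)/\bar\Omega(A)=\beta+O(1/A).
\end{equation}

To compare $\Omega$ with $\bar\Omega$, take
$n=\lfloor L/(3\kappa)\rfloor$, $H=e^R$ and $\theta=H^{-1/2}$. The
kernels $K_\pm(s)=\pm(e^{\pm\theta s}-1)/(\theta s^2)$ are the
two-sided Laplace transforms of the ramps that rise from $0$ to $1$ on
$[-\theta,0]$ and on $[0,\theta]$. These bound the step function from
above and below. By (\ref{Z}), $\Omega_-\le\Omega(A)\le\Omega_+$,
where
\begin{equation}\label{perron}
\Omega_\pm=\int d\mu(\omega)\,\frac1{2\pi i}
\int_{{\rm Re}\,s=\beta+1/A}
\frac{e^{sA}K_\pm(s)}{1-F(s,\omega)}\,ds .
\end{equation}
For $\beta/2\le{\rm Re}\,s\le\beta+1$ we have
$|K_\pm|\le C\min(|s|^{-1},\theta^{-1}|s|^{-2})$. On the line of
integration $|1-F|\ge1-F(\beta+1/A,0)\ge c/A$. The integrals thus
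converge absolutely, and the part with $|t|>H$ is
$O(Ae^{\beta A}H^{-1/2})$.

The rest of the contour can be moved to the left. Since
$e^{-\kappa n}\ge A^{-1/3}$, the estimate (\ref{gap}) and the bound on
$\partial_sF$ give
\[
|1-F(s,\omega)|\ge\frac12A^{-1/3}\quad\hbox{for }
|{\rm Re}\,s-\beta|\le A^{-1/2},\ \ \pi\le|t|\le H .
\]
For each $\omega$, move the part with $\pi\le|t|\le H$ to
${\rm Re}\,s=\beta-A^{-1/2}$, and the part with $|t|\le\pi$ to the
left side of the corresponding rectangle. Join the pieces by
horizontal segments. The segments at $|t|=H$ contribute
$O(A^{1/3}e^{\beta A}/H)$. On the remainder of the new path
${\rm Re}\,s\le\beta-A^{-1/2}$ and $|1-F|\ge cA^{-1/3}$, so it
contributes $O(A^{1/3}e^{\beta A-\sqrt A}\ln H)$. The only pole
crossed is $\sigma(\omega)$, for $|\omega|\le\omega_0$. Since
$K_\pm(\sigma)=1/\sigma+O(\theta)$, its residues integrate to
$\bar\Omega(A)+O(\theta e^{\beta A})$. Finally, $\ln H=R$ lies between
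two positive multiples of $L^{3/2}/\sqrt{\ln L}$, and in particular is
$o(\sqrt A)$. Altogether
\[
\Omega_\pm=\bar\Omega(A)+O\left(Ae^{\beta A-R/2}\right).
\]
As $\bar\Omega\ge ce^{\beta A}A^{-3/2}$ and $R/L\to\infty$, this
proves (\ref{main}). Taking logarithms in (\ref{barexp}) then gives
(\ref{series}) and (\ref{coef}).

The statement about windows follows at once. By (\ref{deriv}),
$\bar\Omega(A-\delta)=\bar\Omega(A)e^{-\beta\delta}[1+O(\delta/A)]$,
so (\ref{window}) holds for $\bar\Omega$. By (\ref{main}), replacing
$\bar\Omega$ with $\Omega$ changes the left side by a relative amount
$O(\varepsilon/\delta)=O(\sqrt\varepsilon)$, which is $O(1/A)$.

We turn to the degeneracy of a single eigenvalue, using the Pell
classification of Ref.~\refcite{agullo}. Write $a_k=f_k\sqrt d$ with
$d>1$ squarefree and $f_k\le k+1$ a positive integer. Indices with the
same $d$ form a class, and we call the least index of a class
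primitive. The numbers $a_k$ with $k$ primitive are linearly
independent over the rationals (Ref.~\refcite{besicovitch}). Each
class consists of the positive solutions of $(k+1)^2-df^2=1$, which
are the powers of a fundamental one. It follows that $k$ fails to be
primitive exactly when $k+1=T_j(x)$ for some integers $j,x\ge2$, where
$T_j$ is the Chebyshev polynomial. With $(u)_+=\max(u,0)$ we will show
that
\begin{equation}\label{psi}
\ln\max_{A-1<a\le A}D(a)=\beta A-\Psi(A)+O(L\ln L),\qquad
\Psi(A)=\frac12\sum_{k\ {\rm primitive}}\bigl(\ln(Ap_k)\bigr)_+ .
\end{equation}

The standard device of Poissonization makes the occupation numbers
independent. Under the law ${\rm P}_\tau$ let the $N_k$ be independent
Poisson variables with means $\tau p_k$, and let $X=\sum_ka_kN_k$.
Consider the states with $n_k$ punctures of spin $k/2$ for each $k$,
and put $N=\sum n_k$ and $a=\sum n_ka_k$. Without the constraint their
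number is
\begin{equation}\label{poisson}
N!\prod_k\frac{|W_k|^{n_k}}{n_k!}
=e^{\beta a}\int_0^\infty{\rm P}_\tau(N_k=n_k\hbox{ for all }k)\,d\tau ,
\end{equation}
because $\int_0^\infty e^{-\tau}\tau^Nd\tau=N!$. A constraint can only
lower this number. For $|\xi|\le\beta/2$ the expectation of
$e^{\xi(X-\tau\langle a\rangle)}$ is
$\exp(\tau\langle e^{\xi a}-1-\xi a\rangle)\le e^{C\tau\xi^2}$. Put
$\Delta=|\tau\langle a\rangle-A|$, so that $\tau\le A+\Delta$.
Markov's inequality with $\xi=\pm A^{-1/2}$ yields
\[
{\rm P}_\tau(|X-A|\le1)\le e^{C\tau/A-(\Delta-1)/\sqrt A}
\le Ce^{-\Delta/(2\sqrt A)} .
\]
Call $\tau$ central if $\Delta\le L^3\sqrt A$. Since
$\langle a\rangle\ge\sqrt3$, central values satisfy $cA\le\tau\le A$.
When (\ref{poisson}) is summed over all occupation numbers with area
in $(A-1,A]$, the other values of $\tau$ contribute at most
$C\sqrt A\,e^{\beta A-L^3/2}$.

For the upper bound in (\ref{psi}), fix a central $\tau$ and condition
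on the $N_k$ with $k$ not primitive. By linear independence the
equation $X=a$ then allows at most one value for each primitive $N_k$.
A Poisson variable of mean $\lambda$ takes any given value with
probability at most $\min(1,\lambda^{-1/2})$, so
${\rm P}_\tau(X=a)\le e^{-\Psi(\tau)}$. Only $O(L)$ terms of $\Psi(A)$
are nonzero. Hence $\Psi(\tau)\ge\Psi(A)-CL$, and also
$\Psi(A)=O(L^2)$, which makes the noncentral contribution negligible.
Integrating over $\tau$ gives $D(a)\le e^{\beta A-\Psi(A)+CL}$ for all
$a\in(A-1,A]$.

For the lower bound, choose $k_*=O(L)$ with
$\sum_{k>k_*}p_k\le A^{-5}$. Call a state typical if $n_k=0$ for
$k>k_*$ and
\[
\left|n_k-\frac{Ap_k}{\langle a\rangle}\right|
\le2L^3\left(1+\sqrt{Ap_k}\right)\quad\hbox{for }k\le k_* .
\]
For central $\tau$ we have
$|\tau p_k-Ap_k/\langle a\rangle|\le L^3\sqrt{Ap_k}$. A Poisson
variable of mean $\lambda$ deviates from it by more than
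$L^3(1+\sqrt\lambda)$ with probability at most $2e^{1-L^3}$, by the
exponential Markov inequality with parameter
$\pm(1+\sqrt\lambda)^{-1}$. Atypical occupation numbers therefore have
probability at most $2A^{-4}$ for central $\tau$. By (\ref{poisson}),
only $O(e^{\beta A}A^{-3})$ states with area in $(A-1,A]$ are
atypical. By (\ref{window}) this interval contains at least
$ce^{\beta A}A^{-3/2}$ states, so at least half of them are typical.

Typical states share few eigenvalues. The coefficient of $\sqrt d$ in
the area is the integer $\sum f_{k'}n_{k'}$, summed over the indices
$k'\le k_*$ in the class of $d$. If $k$ is the primitive index of that
class, then $p_{k'}\le Cp_k$, because $k'\ge k$. So this integer takes
at most $CL^5(1+\sqrt{Ap_k})$ values on typical states. Multiplying
over the primitive $k\le k_*$, the number of typical areas is at most
$e^{\Psi(A)+O(L\ln L)}$. One of them carries at least
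$e^{\beta A-\Psi(A)-O(L\ln L)}$ states, and (\ref{psi}) is proved.

To evaluate $\Psi$, note that $\ln(Ap_k)=L-\beta k+O(\ln(k+1))$ and
that only $k=O(L)$ matter. Thus
\[
\Psi(A)=\frac12\sum_{k\ {\rm primitive}}(L-\beta k)_++O(L\ln L).
\]
The sum of $(L-\beta k)_+$ over all $k\ge1$ is $L^2/(2\beta)+O(L)$.
The indices excluded by $j=2$ are $k=2x^2-2$, and they contribute
\[
\sum_{x\ge2}\left(L-\beta(2x^2-2)\right)_+
=\frac{2L^{3/2}}{3\sqrt{2\beta}}+O(L).
\]
Since $T_j(x)\ge x^j$, only $O(L^{1/3})$ indices below $L/\beta$ are
excluded by $j\ge3$, and each contributes at most $L$. Therefore
\[
\Psi(A)=\frac{L^2}{4\beta}-\frac{L^{3/2}}{3\sqrt{2\beta}}+O(L^{4/3}),
\]
which together with (\ref{psi}) proves (\ref{deg}).

Two limitations remain. The largest relative deviation of $\Omega$
from $\bar\Omega$ near $A$ has been placed between $e^{-L^2/4\beta}$
and $Ce^{-c_0L^{3/2}/\sqrt{\ln L}}$. We expect the exponent $2$ to be
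the true one, but have not proved it. Also, the constants in
(\ref{dioph}) are far from optimal, so the results are asymptotic and
do not give a numerical bound for a black hole of a given mass.

\section*{Acknowledgments}

This work owes its starting point to the questions raised in
Refs.~\refcite{bv1} and \refcite{cb}.

\end{document}
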